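\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\innerprod}[1]{\langle#1\rangle}
\newcommand{\dv}{\underline{\dim}\,}

\begin{document}

\title{Constructing All Invariants from Coherently $G$-invariant Modules}
\author{Claude}
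\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a homogeneous polynomial in characteristic $0$. We prove that a power of $f$ is the determinant of a matrix of linear forms which is equivariant for the whole symmetry group of $f$. The exponent depends only on the degree and the number of variables. It follows that, for every representation of a reductive group $G$, the Schofield semi-invariants of coherently $G$-invariant Kronecker modules span all invariants of sufficiently divisible degree. The proof passes from a maximal torus to the group by Toeplitz operators. As an application, every tensor invariant has a power that is the determinant of a block Young flattening. We also study the case in which $G$ acts on a single factor of a tri-tensor.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Q$ be a finite quiver without oriented cycles, and $\alpha$ a dimension vector. Schofield \cite{S1} attached a determinant $c_N\in k[\Rep_\alpha(Q)]$ to each representation $N$ with $\innerprod{\alpha,\dv N}_Q=0$. By the \emph{spanning theorem} of \cite{DW,DZ,SV}, these determinants span the ring of $\SL_\alpha$-invariants.

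Suppose that a group $G$ also acts on the arrows of $Q$. Fei \cite{F} noticed that $c_N$ is a semi-invariant of $G$ whenever $N$ is \emph{coherently $G$-invariant}, that is, carries a compatible $G$-action. He described such modules by an auxiliary quiver $Q_G$, and used them to produce invariants of tensors of several formats. This raises the question of how much of the invariant ring can be obtained in this way.

Every $G$-module $E$ of dimension $n$ is the representation space $\Rep_{(1,1)}(K_n)$ of the Kronecker quiver with arrow space $E^*$. In this case the $c_N$'s are the determinants of $G$-equivariant linear maps $E\to\Hom(A,B)$. For general linear groups these maps are block matrices of \emph{Young flattenings} \cite{LO}. Catalecticants, Sylvester's resultant and hyperdeterminants of boundary format \cite{GKZ} are determinants of this kind, each by its own construction.

Our first main result, Theorem \ref{T:universal}, shows that up to a power \emph{every} invariant is of this kind. For all $n$ and $d$ there are an integer $m\geq1$ and a $\GL_n$-equivariant square matrix $L(f,x)$, linear in $x\in k^n$ and affine in the form $f$ of degree $d$, such that
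$$\det L(f,x)=f(x)^m .$$
So if $f$ is a semi-invariant of any linear algebraic group $G$, then $f^m=c_N$ for a coherently $G$-invariant $N$ (Corollary \ref{C:power}). For reductive $G$ we deduce an equivariant spanning theorem: these $c_N$'s span $k[E]^G$ in all sufficiently divisible degrees (Theorem \ref{T:span}). In particular they cut out the null cone. Moreover, an equivariant linear map embeds $\mb{P}(E)/\!/G$ in a moduli space of Kronecker modules (Corollary \ref{C:GIT}).

Without the group, the existence of a linear matrix with determinant $f^m$ is a theorem of Backelin and Herzog \cite{BH} (see also \cite{C,HUB}). Their matrix depends on an expression of $f$ as a sum of products of linear forms. It can be made equivariant for a finite group by summing over the translates, but this is not possible for an infinite group. For quadratic forms the Clifford algebra gives an equivariant matrix, also in families \cite{MM}. Landsberg and Ressayre \cite{LR} studied equivariant determinantal representations with \emph{affine} entries. Homogenizing such a matrix multiplies its determinant by a power of a linear form, so it does not give a $c_N$. We do not know of an earlier equivariant result for linear matrices that covers all forms of a degree $d\geq 3$.

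The proof has three steps. First, the Backelin--Herzog construction can be made equivariant for a torus (Proposition \ref{P:torus}). Second, for any quiver and any connected reductive $G$ with maximal torus $T$, a representation is detected by a coherently $G$-invariant module if and only if its whole $G$-orbit is detected by one coherently $T$-invariant module. This is our second main result (Theorem \ref{T:TtoG}). We regard the $T$-equivariant matrix as a symbol on the flag manifold and take its Toeplitz operator. The idea that Toeplitz operators approximate their symbols comes from geometric quantization \cite{BMS,H}; we prove the one estimate that we need. This step preserves invertibility at a point, but it does not control the determinant. So, third, we apply it to a product of generic matrices, where an open orbit determines the determinant. Every form is a specialization of that product in a canonical way. This is the usual algebraic branching program of a polynomial (cf.\ \cite{N}).

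For a tensor space $U^*\otimes V\otimes W^*$ of format $a\times b\times n$, we thus obtain all invariants of sufficiently divisible degree by letting all three general linear groups act on the arrows. The examples in \cite{F} use only $G=\GL(W)$, with $\alpha=(a,b)$. We show that this smaller construction does not suffice: all of its determinants vanish if $n\geq a+b$ (Theorem \ref{T:vanish}). On the other hand, suppose that $a^2+b^2<nab$ and $t$ is large. Then every invariant of format $ta\times tb\times n$ has a power that is a quotient of two of these determinants (Theorem \ref{T:ratio}).

Two questions are left open. The exponent $m$ from our proof is very large, and we do not know the smallest one. Also, the cokernel of $L(f,-)$ is an Ulrich sheaf in the sense of \cite{ES} whose support is $\{f=0\}$ as a set, but we do not prove that it can be chosen to be annihilated by $f$.

\subsection*{Notations and Conventions}
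The base field is $k=\mb{C}$. The matrix in Theorem \ref{T:universal} is defined over $\mb{Q}$, so that theorem holds over every field of characteristic $0$. Apart from coordinate rings and tensor algebras, $G$-modules are rational and finite-dimensional. The direct sum of $j$ copies of $N$ is written $jN$. The dimension vector $\alpha$ is always positive at every vertex. Determinants of maps between different spaces, including the $c_N$'s, are defined up to a nonzero constant.

\section{Equivariant Presentations}

Let $Q$ be a finite quiver without oriented cycles, and let $kQ_{uv}$ be the span of the paths from $u$ to $v$. Let $G$ be a linear algebraic group acting rationally on $kQ$ by automorphisms that fix the vertices and preserve the span of the arrows. It acts on $\Rep_\alpha(Q)$ by $(gM)(p)=M(g^{-1}p)$.

\begin{definition}
A representation $N$ of $Q$ is \emph{coherently $G$-invariant} if the spaces $N_v$ have $G$-module structures such that $g(py)=(gp)(gy)$ for all $g\in G$, $p\in kQ$ and $y\in N$.
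\end{definition}

In \cite{F} the $G$-modules $N_v$ are taken to be polynomial. This makes no difference, because we can twist all of them by a power of the determinant.

The indecomposable injective $I_v$ is coherently $G$-invariant, since $(I_v)_u=kQ_{uv}^*$. We have $\Hom_Q(M,I_v)=M_v^*$. If $0\to N\to I^0\to I^1\to 0$ is an injective resolution and $\innerprod{\alpha,\dv N}_Q=0$, then $c_N(M)$ is the determinant of $\Hom_Q(M,I^0)\to\Hom_Q(M,I^1)$. Whenever we write $c_N$, we assume this condition on $\dv N$. Note that $c_{N\oplus N'}=c_Nc_{N'}$.

\begin{definition}
A \emph{$G$-presentation} consists of nonzero $Q_0$-graded $G$-modules $A=\bigoplus_u A_u$ and $B=\bigoplus_v B_v$, and a $G$-invariant element
$$\phi=\sum_j p_j\otimes\phi_j\in\bigoplus_{u\neq v}kQ_{uv}\otimes\Hom(A_u,B_v).$$
Its value at $M\in\Rep_\alpha(Q)$ is the linear map
$$\phi(M)=\sum_jM(p_j)\otimes\phi_j:\ \bigoplus_u M_u\otimes A_u\to\bigoplus_v M_v\otimes B_v .$$
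\end{definition}

The invariance of $\phi$ gives
\begin{equation}\label{eq:equiv}
\phi(gM)=g\,\phi(M)\,g^{-1}.
\end{equation}
So if $\phi(M)$ is a square matrix, then $\det\phi$ is a semi-invariant of $\GL_\alpha\times G$.

\begin{lemma}\label{L:pres}
\begin{enumerate}
\item Let $\phi$ be a $G$-presentation such that $\phi(M)$ is invertible for some $M\in\Rep_\alpha(Q)$. Then $\det\phi=c_N$ for a nonzero coherently $G$-invariant $N$.
\item If $G$ is reductive and $N\neq0$ is coherently $G$-invariant, then $c_N=\det\phi$ for a $G$-presentation $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $G$-presentation is the same as a $G$-equivariant morphism
$$I^0=\bigoplus_vI_v\otimes B_v^*\longrightarrow I^1=\bigoplus_uI_u\otimes A_u^*$$
that kills the socle of $I^0$. The functor $\Hom_Q(M,-)$ sends it to the transpose of $\phi(M)$.

(1) The kernel $N$ is nonzero and coherently $G$-invariant. Since $kQ$ is hereditary, the image is injective, so it has an injective complement $I'$ in $I^1$. As $\phi(M)$ is invertible, $\Hom_Q(M,I')=0$. All $M_v$ are nonzero, so $I'=0$, and we have an injective resolution of $N$.

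(2) Choose $G$-equivariant projections from the spaces $N_v$ onto the corresponding components of the socle of $N$. They define an equivariant injective hull $N\to I^0$. Its cokernel is injective, and the same argument identifies it equivariantly with some $I^1$ as above. Finally $I^1\neq0$, because $\innerprod{\alpha,\dv N}_Q=0$.
\end{proof}

\begin{example}\label{ex:Kron}
Let $K_n$ be the Kronecker quiver with arrows from $1$ to $2$ and arrow space $W$. If some $\phi(M)$ is invertible, then $A_2=B_1=0$, so $\phi\in(W\otimes\Hom(A,B))^G$. For $W=E^*$ we have $\Rep_{(1,1)}(K_n)=E$, and $\phi$ is an equivariant linear map $E\to\Hom(A,B)$. The module of Lemma \ref{L:pres} is then
$$N_1=\ker(E\otimes B^*\to A^*),\qquad N_2=B^*,$$
and the arrows act by contraction.
\end{example}

\section{Torus Action}

The following is the construction of \cite{BH,C}, with attention paid to the weights.

\begin{proposition}\label{P:torus}
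Let $T$ be a torus, $E$ a $T$-module, and $f\neq0$ a semi-invariant form of degree $d\geq1$ on $E$. Then there are nonzero $T$-modules $A,B$ and an equivariant linear map $D:E\to\Hom(A,B)$ such that $D(x)$ is invertible whenever $f(x)\neq0$.
\end{proposition}

\begin{proof}
Expanding $f$ in a basis of weight vectors, we get
$$f=\sum_{i=1}^r\ \prod_{j\in\mb{Z}/d}\ell_{ij},\qquad \ell_{ij}(hx)=\chi_{ij}(h)\ell_{ij}(x)\quad(h\in T),$$
where the $\ell_{ij}$ are linear forms. We write characters additively. The character $\chi=\sum_j\chi_{ij}$ does not depend on $i$.

Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $\mb{Z}^r$, and let $I$ be the quotient of $\mb{Z}^r$ by all $d\epsilon_i-d\epsilon_{i'}$. Let $C=\bigoplus_{s\in\mb{Z}}C_s$ be the vector space with basis $\{e_q\}_{q\in I}$, graded by $q_1+\dots+q_r$. Each $C_s$ has dimension $d^{r-1}$. There is a unique function $\wt$ from $\mb{Z}^r$ to the characters of $T$ with
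$$\wt(0)=0,\qquad\wt(q+\epsilon_i)=\wt(q)+\chi_{i,q_i}.$$
It satisfies $\wt(q+d\epsilon_i)=\wt(q)+\chi$, so it descends to $I$. We let $T$ act on $e_q$ by $\wt(q)$.

Fix a primitive $d$-th root of unity $\omega$, and define
$$D_i(x)e_q=\omega^{q_1+\dots+q_{i-1}}\,\ell_{i,q_i}(x)\,e_{q+\epsilon_i},\qquad D=D_1+\dots+D_r .$$
These maps are linear in $x$ and $T$-equivariant. For $i<i'$ we have $D_{i'}(x)D_i(x)=\omega D_i(x)D_{i'}(x)$. The Gaussian binomial coefficients $\binom{d}{j}_\omega$ vanish for $0<j<d$, so induction on $r$ gives
$$D(x)^d=\sum_iD_i(x)^d=f(x)J .$$
Here $J$ is the bijection $e_q\mapsto e_{q+d\epsilon_i}$, which does not depend on $i$. Hence $D(x):C_0\to C_1$ is injective if $f(x)\neq0$. We take $A=C_0$ and $B=C_1$.
\end{proof}

\section{Reductive Group Action}

In this section $G$ is a connected reductive group and $T$ is a maximal torus. We choose positive roots, and a maximal compact subgroup $K$ such that $K\cap T$ is a maximal torus of $K$. We also fix a strictly dominant character $\lambda$ of $T$.

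\subsection{Toeplitz Operators}
We give $k[G]$ the Hermitian norm $\|s\|^2=\int_K|s|^2$. By the Peter--Weyl theorem there is an orthogonal decomposition
$$k[G]=\bigoplus_{\eta\text{ dominant}}V_\eta^*\otimes V_\eta ,$$
in which left translations act on $V_\eta^*$ and right translations act on $V_\eta$. Below, \emph{$G$ acts by left translations, while $T$ and the root vectors act by right translations}. Let $\mc{H}_\eta\cong V_\eta^*$ be the space of highest weight vectors of weight $\eta$. Let $\Pi$ be the orthogonal projection of $k[G]$ onto $\mc{H}=\bigoplus_\eta\mc{H}_\eta$. It commutes with $G$ and with $T$.

\begin{lemma}\label{L:estimate}
For any $\psi\in k[G]$ and any character $\nu$ of $T$, there is a constant $C$ such that
$$\|(1-\Pi)(\psi s)\|\leq C\,t^{-1/2}\|s\|$$
for all large integers $t$ and all $s\in\mc{H}_{t\lambda+\nu}$.
\end{lemma}

\begin{proof}
We may assume that $\psi$ is a weight vector. Then $\psi s$ has weight $\mu=t\lambda+\nu'$, where $\nu'$ does not depend on $t$.

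Fix an invariant symmetric form on the Lie algebra of $G$ which is negative definite on that of $K$. Choose root vectors $e_\gamma$ with $(e_\gamma,e_{-\gamma})=1$ such that $e_{-\gamma}$ is adjoint to $e_\gamma$ in unitary representations of $K$. Let $\rho$ be half the sum of the positive roots. For a vector $y\in V_\eta^*\otimes V_\eta$ of weight $\mu$, the Casimir operator gives
$$2\sum_{\gamma>0}\|e_\gamma y\|^2=\big(|\eta+\rho|^2-|\mu+\rho|^2\big)\|y\|^2\geq2(\mu+\rho,\eta-\mu)\|y\|^2 .$$
If $\eta=\mu$, then $y\in\mc{H}$. If $\eta\neq\mu$ and $y\neq 0$, then $y\perp\mc{H}$, and $\eta-\mu$ is a nonempty sum of simple roots. Since $\lambda$ is strictly dominant, there is $c>0$ such that $(\mu+\rho,\gamma)\geq ct$ for all simple roots $\gamma$ and all large $t$. Summing over $\eta$, we get
$$ct\,\|(1-\Pi)(\psi s)\|^2\leq\sum_{\gamma>0}\|e_\gamma(\psi s)\|^2 .$$
Each $e_\gamma$ with $\gamma>0$ is a derivation that kills $s$. So the right side is at most $\|s\|^2\sum_{\gamma>0}\max_K|e_\gamma\psi|^2$.
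\end{proof}

For a $T$-module $X$ with weight spaces $X(\nu)$, and for large $t$, we define
$$\widehat X=\bigoplus_\nu\mc{H}_{t\lambda-\nu}\otimes X(\nu).$$
This is the $t\lambda$-weight space of $\mc{H}\otimes X$. It is a finite-dimensional $G$-module, which is nonzero if $X$ is nonzero.

\begin{definition}
Let $X,Y$ be $T$-modules. A \emph{symbol} is a regular map $\sigma:G\to\Hom(X,Y)$ with $\sigma(gh)=h^{-1}\sigma(g)h$ for $g\in G$ and $h\in T$. Its \emph{Toeplitz operator} is
$$\widehat\sigma:\widehat X\to\widehat Y,\qquad s\mapsto\Pi(\sigma s).$$
\end{definition}

A symbol is an element of weight zero in $k[G]\otimes\Hom(X,Y)$, so $\widehat\sigma$ is well defined. The map $\sigma\mapsto\widehat\sigma$ is linear and $G$-equivariant.

\begin{lemma}\label{L:invertible}
If $\sigma(g)$ is invertible for all $g\in G$, then $\widehat\sigma$ is invertible for all large $t$.
\end{lemma}

\begin{proof}
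Fix Hermitian norms on $X$ and $Y$ with orthogonal weight spaces. Since $K$ is compact, there is $\delta>0$ with $\|\sigma s\|\geq\delta\|s\|$ for all $s\in k[G]\otimes X$. We apply Lemma \ref{L:estimate} to the finitely many entries of $\sigma$ and weights of $X$. It gives a constant $C$ such that
$$\|\widehat\sigma s\|\geq\|\sigma s\|-\|(1-\Pi)(\sigma s)\|\geq(\delta-Ct^{-1/2})\|s\|\qquad(s\in\widehat X).$$
So $\widehat\sigma$ is injective for large $t$. The map $g\mapsto\sigma(g)^{-1}$ is also a symbol, and the same argument for it shows that $\dim\widehat Y\leq\dim\widehat X$.
\end{proof}

\subsection{From $T$ to $G$}
Now let $G$ act on $kQ$ as in Section 1.

\begin{proposition}\label{P:TtoG}
Let $M\in\Rep_\alpha(Q)$, and let $\phi$ be a $T$-presentation such that $\phi(gM)$ is invertible for all $g\in G$. Then there is a $G$-presentation $\widehat\phi$ such that $\widehat\phi(M)$ is invertible.
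\end{proposition}

\begin{proof}
Write $\phi=\sum_jp_j\otimes\phi_j$, where $p_j$ runs over the paths of positive length. Define regular maps $\sigma_j:G\to\Hom(A,B)$ by
$$\sum_jp_j\otimes\sigma_j(g)=\sum_jgp_j\otimes\phi_j .$$
If $p_j$ goes from $u$ to $v$, then $\sigma_j$ takes values in $\Hom(A_u,B_v)$. For $h\in T$ we have $\sum_jghp_j\otimes\phi_j=\sum_jgp_j\otimes h^{-1}\phi_jh$, so each $\sigma_j$ is a symbol. For $g'\in G$ we have $\sum_jg'p_j\otimes\sigma_j(g'^{-1}g)=\sum_jp_j\otimes\sigma_j(g)$, so $\sum_jp_j\otimes\sigma_j$ is $G$-invariant. Hence
$$\widehat\phi=\sum_jp_j\otimes\widehat{\sigma_j}\in\bigoplus_{u\neq v}kQ_{uv}\otimes\Hom(\widehat{A_u},\widehat{B_v})$$
is a $G$-presentation.

Let $T$ act trivially on the spaces $M_u$. Then $\widehat\phi(M)$ is the Toeplitz operator of the symbol
$$g\mapsto\sum_jM(p_j)\otimes\sigma_j(g)=\sum_jM(gp_j)\otimes\phi_j=\phi(g^{-1}M).$$
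By Lemma \ref{L:invertible} it is invertible for large $t$.
\end{proof}

\begin{theorem}\label{T:TtoG}
For $M\in\Rep_\alpha(Q)$ the following are equivalent.
\begin{enumerate}
\item There is a nonzero coherently $G$-invariant $N$ with $c_N(M)\neq0$.
\item There is a nonzero coherently $T$-invariant $N'$ with $c_{N'}(gM)\neq0$ for all $g\in G$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then we can take $N'=N$, because $c_N$ is a semi-invariant of $G$. The converse follows from Proposition \ref{P:TtoG} and Lemma \ref{L:pres}.
\end{proof}

\section{Determinantal Formulas for Invariants}

\subsection{Products of Generic Matrices}
Let $V_0,\dots,V_d$ be vector spaces with
$$1=\dim V_0<\dim V_1<\dots<\dim V_{d-1},\qquad\dim V_d=1 .$$
The group $\Gamma=\prod_{j=0}^d\GL(V_j)$ acts on $\mc{X}=\bigoplus_{j=1}^d\Hom(V_{j-1},V_j)$. The product
$$P(X)=X_dX_{d-1}\cdots X_1$$
is a semi-invariant form of degree $d$ on $\mc{X}$.

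\begin{proposition}\label{P:product}
There are $m\geq1$, $\Gamma$-modules $A,B$ of dimension $dm$, and an equivariant linear map $L:\mc{X}\to\Hom(A,B)$ with $\det L=P^m$. All of them can be defined over $\mb{Q}$.
\end{proposition}

\begin{proof}
Let $\mc{X}'\subset\mc{X}$ be the open set where $X_1,\dots,X_{d-1}$ are injective. For $j<d$, the non-injective maps $V_{j-1}\to V_j$ have codimension $\dim V_j-\dim V_{j-1}+1\geq2$. So $\mc{X}'$ meets every irreducible hypersurface of $\mc{X}$. The set $\mc{X}'\cap\{P=0\}$ is a vector bundle over the irreducible variety of injective tuples $(X_1,\dots,X_{d-1})$. Hence $\{P=0\}$ is irreducible. Being multilinear, $P$ has no repeated factor, so $P$ is irreducible.

The set $O=\mc{X}'\cap\{P\neq0\}$ is a single $\Gamma$-orbit. Indeed, a point of $O$ gives a flag $V_0\subset\dots\subset V_{d-1}$ with $V_j=V_0\oplus(V_j\cap\ker X_d)$. In adapted bases, $X_1,\dots,X_{d-1}$ are the standard inclusions and $X_d$ is the first coordinate. Let $X^0$ be this standard point.

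Apply Proposition \ref{P:torus} to $P$ and a maximal torus of $\Gamma$. The resulting matrix is invertible on $O=\Gamma X^0$. By Proposition \ref{P:TtoG} and Example \ref{ex:Kron}, there are nonzero $\Gamma$-modules $A,B$ and an equivariant linear map $L:\mc{X}\to\Hom(A,B)$ such that $L(X^0)$ is invertible. All $\Gamma$-modules are defined over $\mb{Q}$, and hence so is the vector space $\Hom_\Gamma(\mc{X},\Hom(A,B))$. The condition $\det L(X^0)\neq0$ defines a nonempty Zariski open subset of it, so we may choose $L$ over $\mb{Q}$.

By \eqref{eq:equiv}, $\det L$ has no zero on $O$. So each irreducible factor of $\det L$ vanishes on $\mc{X}'$ only where $P$ does, and is therefore a multiple of $P$. Thus $\det L=cP^m$ with $c\in\mb{Q}^*$ and $dm=\dim A>0$. We make $c=1$ by rescaling a basis vector.
\end{proof}

\begin{example}
For $d=2$, $P$ is the pairing of a vector $x\in V_1$ with a covector $y$. Up to twists by $V_0$ and $V_2$, we can take for $L$ the Clifford multiplication $x\wedge{}+\iota_y:\bigwedge^{\rm even}V_1\to\bigwedge^{\rm odd}V_1$.
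\end{example}

\subsection{The Universal Form}
From now on $E$ is a vector space of dimension $n\geq2$. Let $\Lambda$ be a line. We regard $f\in\Hom(S^dE,\Lambda)$ as the $\Lambda$-valued form whose value $f(x)$ at $x\in E$ is the image of $x^d$.

\begin{theorem}\label{T:universal}
For every $d\geq 1$ there are $m=m(n,d)\geq1$, modules $A,B$ of dimension $dm$ over $\GL(E)\times\GL(\Lambda)$, and equivariant linear maps
$$L_0:E\to\Hom(A,B),\qquad L_1:\Hom(S^dE,\Lambda)\otimes E\to\Hom(A,B),$$
all defined over $\mb{Q}$, such that
$$\det\big(L_0(x)+L_1(f\otimes x)\big)=f(x)^m\qquad\text{for all $f$ and $x$.}$$
\end{theorem}

\begin{proof}
We use Proposition \ref{P:product} with $V_j=S^jE$ for $0\leq j<d$ and $V_d=\Lambda$. The natural homomorphism $\GL(E)\times\GL(\Lambda)\to\Gamma$ makes $A$ and $B$ into modules over the first group. Define $X(f,x)\in\mc{X}$ as follows. For $j<d$, the map $X_j$ is multiplication by $x$. The map $X_d$ is multiplication by $x$ followed by $f:S^dE\to\Lambda$. Then $(f,x)\mapsto X(f,x)$ is equivariant, and $P(X(f,x))=f(x)$. We put
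$$L_0(x)=L(X_1,\dots,X_{d-1},0),\qquad L_1(f\otimes x)=L(0,\dots,0,X_d).$$
Their sum is $L(X(f,x))$, whose determinant is $f(x)^m$.
\end{proof}

We write $L(f,x)=L_0(x)+L_1(f\otimes x)$.

\begin{corollary}\label{C:power}
Let $G$ be any linear algebraic group acting linearly on $E=\Rep_{(1,1)}(K_n)$. Let $f\neq0$ be a semi-invariant form of degree $d\geq1$. Then $f^{m(n,d)}$ is the determinant of a $G$-equivariant matrix of linear forms, and it equals $c_N$ for a coherently $G$-invariant representation $N$ of $K_n$.
\end{corollary}

\begin{proof}
Suppose that $f(gx)=\chi(g)f(x)$, and let $G$ act on $\Lambda=k$ by $\chi$. Then $G$ fixes $f\in\Hom(S^dE,\Lambda)$, so $L(f,-)$ is $G$-equivariant. Now apply Lemma \ref{L:pres}(1).
\end{proof}

\begin{corollary}
Let $S$ be a scheme over $\mb{Q}$, $\mc{E}$ a vector bundle of rank $n$, $\mc{L}$ a line bundle, and $f:S^d\mc{E}\to\mc{L}$ a form. Then there are vector bundles $\mc{A},\mc{B}$ of rank $dm(n,d)$ on $S$ and a linear map $\mc{E}\to\mc{A}^*\otimes\mc{B}$ with determinant $f^{m(n,d)}$.
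\end{corollary}

\begin{proof}
Take the bundles associated with $A$, $B$ and the frame bundle of $(\mc{E},\mc{L})$. The local matrices $L(f,-)$ glue by equivariance.
\end{proof}

\subsection{Spanning}
Now let $G$ be a reductive group acting linearly on $E$, and let $R=k[E]^G$. We assume that $R\neq k$.

\begin{theorem}\label{T:span}
There are an integer $e\geq1$ and $G$-modules $N_1,N_2$ with the following property. For every $j\geq1$, the space $R_{je}$ is spanned by semi-invariants $c_N$, where $N$ is a coherently $G$-invariant representation of $K_n$ with underlying $G$-modules $(jN_1,jN_2)$. In particular, these $c_N$'s cut out the null cone of $E$.
\end{theorem}

\begin{proof}
Since $R$ is finitely generated, we can choose $d$ such that $\bigoplus_jR_{jd}$ is generated by $R_d$. Let $m,A,B$ be as in Theorem \ref{T:universal}, let $G$ act trivially on $\Lambda$, and put $e=dm$. For $0\neq f\in R_d$, Corollary \ref{C:power} gives a module $N^f$ with $c_{N^f}=f^m$. By Example \ref{ex:Kron} we have $N^f_2=B^*$ and $N^f_1\oplus A^*\cong E\otimes B^*$, so these $G$-modules do not depend on $f$.

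The symmetric power $S^{jm}(R_d)$ is spanned by $jm$-th powers, and it maps onto $R_{je}$. So the functions $f^{jm}=c_{jN^f}$ span $R_{je}$. The last statement follows because $R$ is integral over $k[R_{je}]$.
\end{proof}

In the language of \cite{F}, fixing the $G$-modules $N_v$ means fixing a dimension vector of $Q_G$. So a single dimension vector of $Q_G$, which need not have connected support, gives all of $R_{je}$.

\begin{corollary}\label{C:GIT}
For some $s$ there is a $G$-equivariant linear map
$$\iota:E\to\Hom(A,B)^{s+1}=\Rep_{(e,e)}(K_{s+1})$$
such that $\iota^*$ maps the ring of $\SL(A)\times\SL(B)$-invariants onto $\bigoplus_jR_{je}$. Thus $x\in E$ is semistable if and only if the Kronecker module $\iota(x)$ is semistable, and $\iota$ induces a closed embedding of $\mb{P}(E)/\!/G$ in the moduli space of semistable representations of $K_{s+1}$ of dimension $(e,e)$.
\end{corollary}

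\begin{proof}
Let $f_1,\dots,f_s$ be a basis of $R_d$, and put
$$\iota(x)=\big(L_0(x),L_1(f_1\otimes x),\dots,L_1(f_s\otimes x)\big).$$
A nonzero homogeneous $\SL(A)\times\SL(B)$-invariant has degree $je$ for some $j$, and it transforms by the character $(\det_B/\det_A)^j$. This character is trivial on $G$, because $\det L(f_1,-)$ is a nonzero invariant. So $\iota^*$ takes values in $\bigoplus_jR_{je}$. It sends $\det(Y_0+\sum_ic_iY_i)^j$ to $(\sum_ic_if_i)^{jm}$, and these functions span $R_{je}$.
\end{proof}

\section{Application to Tensor Invariants}

\subsection{Action on All Factors}
Let $E=U_1\otimes\dots\otimes U_r$. A \emph{block Young flattening} is a $\prod_i\GL(U_i)$-equivariant linear map $E\to\Hom(A,B)$. After $A$ and $B$ are decomposed into irreducibles, each block is a scalar multiple of a tensor product of $r$ Pieri maps. A homogeneous $\prod_i\SL(U_i)$-invariant is a semi-invariant of $\prod_i\GL(U_i)$. So Corollary \ref{C:power} and the proof of Theorem \ref{T:span} give the following.

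\begin{corollary}
Every homogeneous $\prod_i\SL(U_i)$-invariant of positive degree has a power which is the determinant of a block Young flattening. These determinants span the invariants in all sufficiently divisible degrees.
\end{corollary}

This applies, for example, to the hyperdeterminant of any format for which it exists.

\subsection{Action on One Factor}
We turn to the setting of the examples in \cite{F}. Let $\dim(U,V,W)=(a,b,n)$, and identify $U^*\otimes V\otimes W^*$ with $\Rep_{(a,b)}(K_n)$. So a tensor $M$ is a linear map $W\to\Hom(U,V)$. For the rest of the paper,
$$G=\GL(W),\qquad SL=\SL(U)\times\SL(V)\times\SL(W).$$
We put
$$\kappa(M)=\max_{0\neq u\in U}\dim\{w\mid M(w)u=0\},\qquad
\kappa'(M)=\max_{0\neq\xi\in V^*}\dim\{w\mid\xi M(w)=0\}.$$

\begin{theorem}\label{T:vanish}
Let $N\neq0$ be coherently $G$-invariant. If $c_N(M)\neq0$, then $\kappa(M)+\kappa'(M)<n$. Consequently $c_N$ vanishes identically if $n\geq a+b$, or if $n=a+b-2$ and $a,b\geq2$.
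\end{theorem}

\begin{proof}
Write $c_N=\det\phi$ as in Lemma \ref{L:pres}. Given a basis $w_1,\dots,w_n$ of $W$, write $\phi=\sum_iw_i\otimes\phi_i$, and grade $A$ and $B$ by the one-parameter subgroup that has weight $i$ on $w_i$. Then $\phi_i$ lowers the degree by $i$. Let $A(p)$ and $B(q)$ be the nonzero pieces of highest degree. The number $\tau=p-q$ does not depend on the basis, since all these subgroups are conjugate. If $i<\tau$, then $\phi_i$ kills $A(p)$. If $i>\tau$, then $\phi_i$ has no component in $B(q)$.

Choose the basis so that $M(w_i)u=0$ for some $u\neq 0$ and all $i>n-\kappa(M)$. Since $u\otimes A(p)$ is not in the kernel of $\phi(M)$, we get $\tau\leq n-\kappa(M)$. Choose another basis so that $\xi M(w_i)=0$ for some $\xi\neq0$ and all $i\leq\kappa'(M)$. Since $\xi\otimes B(q)^*$ does not annihilate the image of $\phi(M)$, we get $\tau>\kappa'(M)$. This proves the inequality.

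We always have $\kappa\geq n-b$ and $\kappa'\geq n-a$. So $\kappa+\kappa'\geq n$ if $n\geq a+b$. Now let $n=a+b-2$ and $a,b\geq2$. The non-surjective maps $W\to V$ form a closed cone of codimension $n-b+1=a-1$. Hence $w\mapsto M(w)u$ is not surjective for some $u\neq0$, and $\kappa\geq n-b+1$. In the same way $\kappa'\geq n-a+1$, so again $\kappa+\kappa'\geq n$.
\end{proof}

In particular, the format $1\times2\times3$ has to be excluded from the last example of \cite{F}.

\begin{example}\label{ex:diag}
Let $a=b\geq n\geq2$, let $\omega$ be a primitive $a$-th root of unity, and let $M(w_i)=M_i$ be the diagonal matrix with entries $\omega^{ij}$, $1\leq j\leq a$. The matrices $\sum_iM_i^*M_i$, $\sum_iM_iM_i^*$ and $(\tr M_i^*M_{i'})_{i,i'}$ are scalar, where $*$ is the Hermitian adjoint. So the $SL$-orbit of $M$ is closed by \cite{KN}, and some homogeneous invariant $f$ of positive degree has $f(M)\neq0$. But $\kappa(M)=\kappa'(M)=n-1$. Hence no power of $f$ lies in the span of the $c_N$'s with $N$ coherently $G$-invariant.
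\end{example}

We now show that for large wild formats the difficulty disappears once denominators are allowed. We first need one nonzero determinant.

\begin{proposition}\label{P:exist}
If $a^2+b^2<nab$, then there is a nonzero coherently $G$-invariant $N$ such that $c_N$ is nonzero on $\Rep_{(ta,tb)}(K_n)$ for all large $t$.
\end{proposition}

\begin{proof}
Let $Q_c$ be the following component of the quiver $Q_G$ of \cite{F}. Its vertices are the partitions $\lambda$ of $j+1$ and $\mu$ of $j$ with at most $n$ rows, and it has one arrow $\lambda\to\mu$ whenever $\mu\subset\lambda$. Define a dimension vector by $\gamma(\lambda)=a\dim S_\lambda W$ and $\gamma(\mu)=b\dim S_\mu W$. Put $s_j=\binom{n^2+j-1}{j}$. By the Pieri and Cauchy formulas,
$$\dim\Rep_\gamma(Q_c)=nab\,s_j,\qquad\dim\GL_\gamma=a^2s_{j+1}+b^2s_j .$$
Since $s_{j+1}/s_j\to1$, we can fix $j$ so that the first number is the larger one. Then $\SL_\gamma$ has a nonconstant rational invariant. It has no nontrivial characters, so it also has a nonconstant polynomial invariant. By the spanning theorem and Lemma \ref{L:pres} for the trivial group, there are a presentation $\psi$ of $Q_c$ and $Y\in\Rep_\gamma(Q_c)$ such that $\psi(Y)$ is invertible. As $Q_c$ is bipartite, $\psi$ is a collection of maps $\psi_{\lambda\mu}:A_\lambda\to B_\mu$, one for each arrow.

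Put $A=\bigoplus_\lambda S_\lambda W\otimes A_\lambda$ and $B=\bigoplus_\mu S_\mu W\otimes B_\mu$. Since $\psi(Y)$ is square, $a\dim A=b\dim B$. Tensoring the $\psi_{\lambda\mu}$ with the Pieri inclusions $S_\lambda W\to W\otimes S_\mu W$ gives a $G$-presentation $\phi=\sum_iw_i\otimes\phi_i$ of $K_n$. We view $(\phi_1,\dots,\phi_n):A\to B$ as a Kronecker module, and claim that all its submodules satisfy
$$\theta(A',B'):=a\dim A'-b\dim B'\leq0 .$$
The value of $\theta$ on the sum of two submodules plus its value on their intersection is the sum of its values on the two. So there is a unique largest submodule $(A',B')$ on which $\theta$ is maximal. The group $G$ permutes the submodules, so this one is $G$-stable. It is therefore given by subspaces $A'_\lambda\subset A_\lambda$ and $B'_\mu\subset B_\mu$ with $\psi_{\lambda\mu}(A'_\lambda)\subset B'_\mu$. Now $\psi(Y)$ embeds $\bigoplus Y_\lambda\otimes A'_\lambda$ in $\bigoplus Y_\mu\otimes B'_\mu$, which proves the claim.

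By King's criterion \cite{Ki} and the spanning theorem for $K_n$, the matrix $\sum_iM_i\otimes\phi_i$ is invertible for some nonzero Kronecker module $(M_1,\dots,M_n)$. Its dimension vector is proportional to $(a,b)$, and after taking a direct sum it is an integral multiple of $(a,b)$.

Finally, let $E_{pq}$ be the matrix units of size $b\times a$. The $abn$ square matrices $X_{pqi}=E_{pq}\otimes\phi_i$ have size $a\dim A$. For $M$ of dimension $(ta,tb)$ we have $\phi(M)=\sum X_{pqi}\otimes M_{pqi}$, where the $M_{pqi}$ are the $t\times t$ blocks of $M_i$. By \cite{DM}, if such a sum can be made invertible for one $t$, then it can be made invertible for all $t\geq a\dim A$. We conclude by Lemma \ref{L:pres}(1).
\end{proof}

\begin{theorem}\label{T:ratio}
Let $a^2+b^2<nab$. For all large $t$, every nonzero homogeneous invariant of tensors of format $ta\times tb\times n$ has a power of the form $c_N/c_{N'}$, where $N$ and $N'$ are coherently $\GL(W)$-invariant.
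\end{theorem}

\begin{proof}
Replace $(a,b)$ by $\alpha=(ta,tb)$. By Proposition \ref{P:exist} we may then assume that there is a $G$-presentation $\phi_0\in W\otimes A^*\otimes B$ with $c_0=\det\phi_0\neq0$. Let $\Omega$ be the affine open set $\{c_0\neq0\}$, and let $\mc{T}=k[\Omega]^{\GL_\alpha}$.

Put $Z=W\otimes A^*\otimes B$. For $z=w\otimes\xi\otimes y\in Z$ and $M\in\Omega$, let $z(M)$ be the composition
$$U\xrightarrow{M(w)\otimes y}V\otimes B\xrightarrow{\phi_0(M)^{-1}}U\otimes A\xrightarrow{1\otimes\xi}U .$$
This extends to a $G$-equivariant homomorphism from the tensor algebra $\mc{F}$ of $Z$ to $k[\Omega]\otimes\End(U)$. The $G$-invariant element $\phi_0/\dim A\in Z$ is sent to $1_U$.

\emph{Step 1. For $r\in\mc{F}^G$ there are $s$ and a $G$-presentation $\phi$ such that $\det\phi(M)=c_0(M)^s\det r(M)$ on $\Omega$.}

We use the standard linearization of a noncommutative polynomial. Write $r=r_0+\dots+r_l$ with $r_j\in Z^{\otimes j}$, and put $C_j=(Z^*)^{\otimes j}$ and $C=\bigoplus_{j=0}^lC_j$. Let $\{z_i\}$ and $\{z_i^*\}$ be dual bases. Define $\delta:U\otimes C_{j-1}\to U\otimes C_j$ by $u\otimes c\mapsto\sum_iz_i(M)u\otimes z_i^*\otimes c$. Then $\innerprod{r_j,\delta^ju}=r_j(M)u$. So the endomorphism
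$$\Theta(M):(u_0,\dots,u_l)\mapsto\Big(\sum_j\innerprod{r_j,u_j},\ u_1-\delta u_0,\ \dots,\ u_l-\delta u_{l-1}\Big)$$
of $U\otimes C$ has determinant $\det r(M)$. If we write $1_U$ as the value of $\phi_0/\dim A$, then $\Theta$ comes from a $G$-invariant element
$$\psi\in Z\otimes\End(C)=W\otimes\Hom(C,B\otimes F),\qquad F=A^*\otimes C .$$
Explicitly, $\Theta(M)=(1_U\otimes\pi)(\phi_0(M)^{-1}\otimes1_F)\psi(M)$, where $\pi:A\otimes F\to C$ is the contraction. Let $C'=\ker\pi$. Define $\phi\in W\otimes\Hom(C\oplus C',B\otimes F)$ to be $\psi$ on $C$ and $\phi_0\otimes1_F$ on $C'$. Then $(\phi_0(M)^{-1}\otimes1_F)\phi(M)$ is the identity on $U\otimes C'$, and it induces $\Theta(M)$ on the quotient. This proves Step 1, with $s=\dim F$.

\emph{Step 2. There is $0\neq\Delta\in\mc{T}^G$ such that, for every $h\in\mc{T}^G$, the function $h\Delta\cdot1_U$ is the image of an element of $\mc{F}^G$.}

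The blocks of $\phi_0(M)^{-1}$ are maps $V\to U$. Regarding them as new arrows, we embed $\Omega$ as a closed $\GL_\alpha$-stable subvariety in a representation space of a quiver. The invariants of such a space are generated by traces of oriented cycles \cite{LP}. Hence $\mc{T}$ is generated by the functions $\tr r(M)$ with $r\in\mc{F}$.

Let $\zeta(x_1,\dots,x_{a^2};y_1,y_2,\dots)$ be a multilinear polynomial, alternating in the $x_i$, whose values on $a\times a$ matrices are scalar and not all zero. Such a polynomial exists by Razmyslov's construction \cite[\S1.4]{R}. Let $J\subset\mc{T}$ be the span of the scalar functions obtained by evaluating $\zeta$ on $\mc{F}$. It is $G$-stable, and $J\cdot1_U$ lies in the image of $\mc{F}$. Left multiplication by $x$ on $\End(U)$ has trace $a\tr x$, so
$$a\tr(x)\,\zeta(x_1,\dots,x_{a^2};y)=\sum_i\zeta(x_1,\dots,xx_i,\dots,x_{a^2};y).$$
Therefore $J$ is an ideal of $\mc{T}$.

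Take a general $M\in\Omega$. Since $a^2+b^2<nab$, the vector $(a,b)$ is a Schur root \cite{Ka}. So $a\dim V'>b\dim U'$ for every proper nonzero subrepresentation $(U',V')$ of $M$ \cite[Theorem 6.1]{S2}. Suppose that $U'\subset U$ is stable under all $z(M)$, and put $V'=\sum_wM(w)U'$. Then $\phi_0(M)^{-1}$ maps $V'\otimes B$ into $U'\otimes A$. As $a\dim A=b\dim B$, this gives $a\dim V'\leq b\dim U'$, so $U'=0$ or $U'=U$. By Burnside's theorem, evaluation at $M$ maps $\mc{F}$ onto $\End(U)$. Thus $J$ does not vanish at $M$.

If a tensor space has a nonconstant $SL$-invariant, then its general $SL$-orbit is closed \cite{DMW}. This applies here because of $c_0$. The $\GL_\alpha\times G$-orbit of $M$ is $k^*\cdot SL\cdot M$. It is closed in $\Omega$, since the multiplication map $k^*\times\{c_0=c_0(M)\}\to\Omega$ is finite. It is also disjoint from the zero set of $J$. So some element of $Jk[\Omega]$ equals $1$ on this orbit. Applying the Reynolds operator of $\GL_\alpha\times G$, we get $\Delta\in J^G$ with $\Delta(M)=1$. For $h\in\mc{T}^G$ we have $h\Delta\in J^G$, and $h\Delta\cdot 1_U$ lifts to $\mc{F}^G$ by complete reducibility.

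\emph{Step 3.} Let $f\neq0$ be an $SL$-invariant of degree $e$, and let $e_0=\deg c_0$. Then $h=f^{e_0}/c_0^e$ is $SL$-invariant of degree zero, so $h\in\mc{T}^G$. By Steps 1 and 2 and Lemma \ref{L:pres}, there are integers $s,s'$ and coherently $G$-invariant modules $N^1,N^2$ with
$$c_{N^1}=c_0^{s}\Delta^a,\qquad c_{N^2}=c_0^{s'}h^a\Delta^a .$$
Hence $f^{ae_0}=c_{N^2}c_0^{ae+s}/(c_{N^1}c_0^{s'})$. The numerator and the denominator are semi-invariants of direct sums of coherently $G$-invariant modules.
\end{proof}

By Example \ref{ex:diag}, the denominator in Theorem \ref{T:ratio} cannot be removed in general.

\end{document}
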